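\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\qc}{q_{\mathrm c}}
\newcommand{\pc}{p_{\mathrm c}}

\title{\textbf{A Short Proof of the Stability of Fourier Restriction
for Curved-Root Surfaces in $\R^3$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Wang, and Wang on Fourier
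restriction to the graph of
\[
 \phi(\xi_1,\xi_2)=(\xi_2-\xi_1^m)^n+R(\xi_1,\xi_2),\qquad m,n\ge2,
\]
with $R$ flat at the origin. The theorem says that the local extension
operator maps $L^2$ to $L^q(\R^3)$ for $q>\qc$, and not for $q<\qc$, where
$\qc=\max\{2+2mn/(m+1),\,2n\}$. We cut the parameter domain along the level
curves of $\partial_2^{n-1}\phi$ and apply classical estimates for plane
curves twice, once along the level curves and once across them. The proof
needs no decoupling, weighted convolution bound, rescaling, or Newton
polyhedra. For the positive result it requires only
$R(\xi)=O(\abs\xi^{m+n})$.
\end{abstract}

\section{Introduction}

\subsection{Background}

For a smooth real function $\phi$ on a bounded neighborhood $U$ of
$0\in\R^2$, put $\Gamma_\phi(\xi)=(\xi_1,\xi_2,\phi(\xi))$ and
\[
 \E g(x)=\int_U e^{ix\cdot\Gamma_\phi(\xi)}g(\xi)\dd\xi,
 \qquad x\in\R^3.
\]
Ikromov and M\"uller \cite{IM} determined the exponents $q$ for which
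$\E:L^2(U)\to L^q(\R^3)$ is bounded when $U$ is small and $\phi$ has finite
type, subject to a factorization hypothesis called Condition~(R). Analytic
phases satisfy this hypothesis, but adding a flat function can destroy it.
M\"uller \cite[Section~6, Problem~8]{Problems} therefore asked whether the
range of exponents for
\begin{equation}\label{eq:phase}
 \phi(\xi_1,\xi_2)=(\xi_2-\xi_1^m)^n+R(\xi_1,\xi_2)
\end{equation}
is the same as for $R=0$. Here $m,n\ge2$ are integers, and $R$ is a smooth
real function which is flat, meaning that it vanishes at the origin together
with all its derivatives.

Li, Wang, and Wang \cite{LWW} recently showed that the answer is yes, except
possibly at the endpoint. Away from the root $\xi_2=\xi_1^m$ they quote an
estimate of Palle \cite[Proposition~4.3]{Palle}. Near the root they rescale
dyadic annuli and prove two local estimates. The one for $n\ge3$ rests on the
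decoupling theorem of Bourgain and Demeter \cite{BD}. The one for $n=2$ rests
on a second rescaling and on a weighted convolution bound, obtained from a
fourth-order analysis of the phase. Theirs is the only earlier proof that we
know. In this paper we replace all of these ingredients by one elementary
estimate for curved strips.

\subsection{Main result}

Set
\[
 \qc=\max\left\{2+\frac{2mn}{m+1},\,2n\right\},
 \qquad \pc=\frac{\qc}{\qc-1}.
\]
We prove the following result, which is \cite[Theorem~1.1]{LWW}.

\begin{theorem}\label{thm:main}
Let $\phi$ be as in \eqref{eq:phase}. Then the origin has a bounded open
neighborhood $U=U(m,n,R)$ on which
\begin{equation}\label{eq:extension}
 \norm{\E g}_{L^q(\R^3)}\le C_q\norm g_{L^2(U)},
 \qquad g\in L^2(U),\quad \qc<q\le\infty.
\end{equation}
Let $\dd\sigma$ be surface measure on $S=\Gamma_\phi(U)$, and let
$0\le\eta\in C_c^\infty(S)$. Then
\begin{equation}\label{eq:restriction}
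 \left(\int_S\abs{\widehat f}^{\,2}\eta\dd\sigma\right)^{1/2}
 \le C_{p,\eta}\norm f_{L^p(\R^3)},
 \qquad f\in\mathcal S(\R^3),
\end{equation}
holds for $1\le p<\pc$. If $\eta(\Gamma_\phi(0))>0$, it fails for every
$p>\pc$.
\end{theorem}

\subsection{Extension to more general phases}

The proof of \eqref{eq:extension} uses only finitely many Taylor coefficients
of $\phi$. It thus also gives the positive part of \cite[Theorem~1.2]{LWW},
with flatness weakened to a finite order of vanishing.

\begin{theorem}\label{thm:general}
Let $m,n\ge2$, and let $a,\psi,R$ be smooth real functions with
\[
 a(0)\ne0,\qquad \psi(t)=c_0t^m+O(t^{m+1}),\quad c_0\ne0,
 \qquad R(\xi)=O(\abs\xi^{m+n}).
\]
Then, on some neighborhood $U$ of the origin, the phase
$\phi(\xi)=a(\xi)(\xi_2-\psi(\xi_1))^n+R(\xi)$ satisfies
\eqref{eq:extension}, and it satisfies \eqref{eq:restriction} for
$1\le p<\pc$.
\end{theorem}

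\subsection{Structure of the proof}

Section~\ref{sec:strip} considers the part of the surface above a strip of
width $\delta$, around a curve whose $m$-th derivative does not vanish. An
estimate for the plane slices $\xi_1=\text{const}$ of this piece implies the
same estimate for the whole piece, improved by the factor $\delta^\beta$,
where
\begin{equation}\label{eq:beta}
 \beta=\min\left\{\frac1q,\ \frac1m\Bigl(\frac12-\frac1q\Bigr)\right\}.
\end{equation}
The curvature of the curve may vanish. This is why the origin needs no
special treatment.

Section~\ref{sec:levels} takes the strips between level curves of
$\partial_2^{n-1}\phi$. Their slices satisfy an extension estimate with
constant $\delta^{1/2-(n+1)/q}$. For $n\ge3$ this holds on dyadic shells, and
for $n=2$ it holds in bilinear form on Whitney pairs. In both cases the total
power of $\delta$ is
\begin{equation}\label{eq:gamma}
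 \gamma=\frac12-\frac{n+1}q+\beta
 =\min\left\{\frac12-\frac nq,\
   \frac1m\Bigl(\frac{m+1}2-\frac{mn+m+1}q\Bigr)\right\},
\end{equation}
which is positive exactly when $q>\qc$. Sections~\ref{sec:main} and
\ref{sec:general} deduce the two theorems.

Several ideas are taken from \cite{LWW}: the shells around the zero curve of
$\partial_2^{n-1}\phi$ and the estimate for their slices, the use of
$\partial_2\phi$ as a coordinate and of Whitney pairs when $n=2$, and the test
sets for necessity. The Whitney method is due to Tao, Vargas, and Vega
\cite{TVV}, and the planar bilinear $L^2$ estimate goes back to Fefferman
\cite{Fefferman}. Thickening a curve, localizing with a band-limited cutoff,
and slicing a surface are standard devices; for slicing see Nicola
\cite{Nicola}. The new step is Proposition~\ref{prop:strip}, together with
its application to all the level curves in a fixed neighborhood of the origin.

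\subsection{Notation}

Our Fourier transform is $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$, and
$q'$ is the exponent conjugate to $q$. Functions are extended by zero outside
their domains. Constants implicit in $\lesssim$ and $\approx$ may depend on
the phase and the exponents, but never on the scales $\delta,r$ or on the
functions being estimated.

\subsection{AI usage}

The proofs and the text of this paper were produced by the AI system Claude.

\section{A curved-strip estimate for all \texorpdfstring{$n$}{n}}
\label{sec:strip}

Fix an integer $m\ge2$, a constant $M\ge1$, and an interval $I$ with
$\abs I\le1$. For $0<\delta\le1$, a \emph{$\delta$-strip} is a measurable set
$V\subset U$ such that
\[
 V\subset\{(u,y):u\in I,\ \abs{y-A(u)}\le M\delta\}
\]
for some smooth real function $A$ with $\abs{A^{(m)}}\ge1/M$ on $I$. Its
slices are $V(u)=\{y:(u,y)\in V\}$. The extension operator of the plane curve
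$y\mapsto(y,\phi(u,y))$ is
\[
 T_uh(z)=\int e^{i(z_1y+z_2\phi(u,y))}h(y)\dd y,\qquad z\in\R^2.
\]
In this section $\phi$ is an arbitrary smooth real phase.

\begin{proposition}\label{prop:strip}
Let $4\le q<\infty$, and let $V_1,V_2$ be $\delta$-strips, possibly around
different curves. Suppose that
\begin{equation}\label{eq:slices}
 \norm{T_{u_1}h_1\,T_{u_2}h_2}_{L^{q/2}(\R^2)}\le B\norm{h_1}_2\norm{h_2}_2
\end{equation}
for all $u_j\in I$ and $h_j\in L^2(V_j(u_j))$, $j=1,2$. Then, with $\beta$ as
in \eqref{eq:beta},
\[
 \norm{\E g_1\,\E g_2}_{L^{q/2}(\R^3)}
 \lesssim B\delta^{2\beta}\norm{g_1}_2\norm{g_2}_2,
 \qquad g_j\in L^2(V_j).
\]
The implicit constant depends only on $m$, $M$, and $q$.
\end{proposition}

\subsection{The estimate for plane curves}

We need the Stein--Tomas inequality for plane curves of finite type; compare
\cite{Greenleaf,Tomas}. To display its constant, we recall the usual $TT^*$
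proof.

\begin{lemma}\label{lem:curve}
Let $k\ge2$, and let $\psi$ be a smooth real function with
$\abs{\psi^{(k)}}\ge\lambda>0$ on a bounded interval $K$. Put
$Th(s,t)=\int_Ke^{i(sy+t\psi(y))}h(y)\dd y$. Then
\[
 \norm{Th}_{L^q(\R^2)}
 \le C_k\,\lambda^{-1/q}\abs K^{1/2-(k+1)/q}\norm h_2,
 \qquad 2k+2\le q\le\infty.
\]
\end{lemma}

\begin{proof}
Cauchy--Schwarz gives the bound for $q=\infty$, so by H\"older's inequality
we may take $q=2k+2$. We have
$TT^*G(\cdot,t)=\int P_{t-\tau}*G(\cdot,\tau)\dd\tau$, where
$P_t(s)=\int_Ke^{i(sy+t\psi(y))}\dd y$. The phase in $P_t$ has $k$-th
derivative at least $\lambda\abs t$ in modulus, so van der Corput's lemma
\cite[Chapter~VIII, Section~1.2]{Stein} gives
$\norm{P_t}_\infty\le C_k(\lambda\abs t)^{-1/k}$. Also
$\abs{\widehat{P_t}}\le2\pi$. Since $(1-2/q)/k=2/q$, Riesz--Thorin
interpolation yields
\[
 \norm{P_t*H}_q\le C_k(\lambda\abs t)^{-2/q}\norm H_{q'}.
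\]
By the Hardy--Littlewood--Sobolev inequality
\cite[Chapter~VIII, Section~4.2]{Stein}, convolution with $\abs t^{-2/q}$
maps $L^{q'}(\R)$ to $L^q(\R)$. Hence
$\norm T_{2\to q}^2=\norm{TT^*}_{q'\to q}\le C_k\lambda^{-2/q}$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:strip}]
We apply Lemma~\ref{lem:curve} along the strips, on intervals of length
$\delta^{-1}$ in $x_2$, and then average over the positions of these
intervals.

\subsubsection*{1. Thickening the curve}
Suppose that $F\in L^2(\R^2)$ and that $\widehat F$ vanishes outside
$\{(u,y):u\in I,\ \abs{y-A(u)}\le(M+1)\delta\}$, where
$\abs{A^{(m)}}\ge1/M$ on $I$. Then
\[
 F(x)=\frac1{4\pi^2}\int_{\abs w\le(M+1)\delta}e^{ix_2w}
 \int_Ie^{i(x_1u+x_2A(u))}\widehat F(u,A(u)+w)\dd u\dd w.
\]
If $q\ge2m+2$, apply Minkowski's inequality, Lemma~\ref{lem:curve} with $k=m$
to the inner integral, and Cauchy--Schwarz in $w$. This gives
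$\norm F_q\lesssim\delta^{1/2}\norm F_2$. If $q<2m+2$, H\"older's inequality
between $L^2$ and $L^{2m+2}$ then gives
$\norm F_q\lesssim\delta^{(1+1/m)(1/2-1/q)}\norm F_2$. In either case,
\begin{equation}\label{eq:thick}
 \norm F_q\lesssim\delta^{1/2-1/q+\beta}\norm F_2.
\end{equation}

\subsubsection*{2. Localizing}
Fix a nonzero Schwartz function $\chi$ on $\R$ with $\widehat\chi$ supported
in $[-1,1]$. For $z\in\R^2$ and $j=1,2$, set
\[
 F_{j,z}(x_1,s)=\chi(\delta s)\,\E g_j(x_1,z_1+s,z_2).
\]
As a function of $(x_1,s)$, the second factor lies in $L^2(\R^2)$, and its
Fourier transform vanishes outside $V_j$. The first factor moves the second
frequency coordinate by at most $\delta$. Thus \eqref{eq:thick} applies to
$F_{j,z}$. By Fubini's theorem,
\[
 \int_{\R^2}\norm{F_{1,z}F_{2,z}}_{q/2}^{q/2}\dd z
 =\delta^{-1}\norm\chi_q^q\,\norm{\E g_1\,\E g_2}_{q/2}^{q/2}.
\]
Since $\norm{F_{1,z}F_{2,z}}_{q/2}\le\norm{F_{1,z}}_q\norm{F_{2,z}}_q$, we
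conclude that
\begin{equation}\label{eq:localized}
 \norm{\E g_1\,\E g_2}_{q/2}\lesssim\delta^{1+2\beta}
 \bigl\|\,\norm{F_{1,z}}_2\norm{F_{2,z}}_2\,\bigr\|_{L^{q/2}_z}.
\end{equation}

\subsubsection*{3. Passing to the slices}
Put $h_{j,u,s}(y)=\chi(\delta s)e^{isy}g_j(u,y)$. This function belongs to
$L^2(V_j(u))$ for almost every $u$, and
\[
 F_{j,z}(x_1,s)=\int_Ie^{ix_1u}\,T_uh_{j,u,s}(z)\dd u,
 \qquad
 \iint\norm{h_{j,u,s}}_2^2\dd u\dd s\approx\delta^{-1}\norm{g_j}_2^2.
\]
Plancherel's theorem in $x_1$ gives
\[
 \norm{F_{1,z}}_2\norm{F_{2,z}}_2
 =2\pi\bigl\|T_{u_1}h_{1,u_1,s_1}(z)\,T_{u_2}h_{2,u_2,s_2}(z)
       \bigr\|_{L^2_{u_1,s_1,u_2,s_2}}.
\]
Take the $L^{q/2}_z$ norm. As $q/2\ge2$, Minkowski's inequality lets us move
it inside the $L^2$ norm, where \eqref{eq:slices} applies. Therefore
\[
 \bigl\|\,\norm{F_{1,z}}_2\norm{F_{2,z}}_2\,\bigr\|_{L^{q/2}_z}
 \lesssim B\delta^{-1}\norm{g_1}_2\norm{g_2}_2.
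\]
Inserting this in \eqref{eq:localized} proves the proposition.
\end{proof}

\section{Summation across the level curves}
\label{sec:levels}

We now prove the extension estimate under a hypothesis on
$\partial_2^{n-1}\phi$ alone.

\begin{proposition}\label{prop:levels}
Let $m,n\ge2$. Let $\phi$ and $A$ be smooth real functions near the origins of
$\R^2$ and $\R$, with $A(0)=0$ and
\begin{equation}\label{eq:hypothesis}
 \partial_2^n\phi(0)\ne0,\qquad
 \partial_2^{n-1}\phi(u,A(u))\equiv0,\qquad
 A^{(m)}(0)\ne0.
\end{equation}
Then \eqref{eq:extension} holds on a bounded open neighborhood $U$ of the
origin that does not depend on $q$.
\end{proposition}

\subsection{The level coordinate}

The map $\xi\mapsto(\xi_1,\partial_2^{n-1}\phi(\xi))$ fixes the origin and
has nonzero Jacobian there. Its local inverse has the form
$(u,v)\mapsto(u,Y(u,v))$, and $Y(u,0)=A(u)$ for small $u$. By continuity,
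there are $M\ge1$ and $I=(-c,c)$, with $0<c\le1/2$, such that this inverse is
defined near the closure of $I\times I$ and
\[
 \abs{\partial_vY}\le M,\qquad \abs{\partial_u^mY}\ge1/M
 \qquad\text{on }I\times I.
\]
For each interval $J\subset I$, put
\[
 U_J=\{(u,Y(u,v)):u\in I,\ v\in J\},\qquad g_J=g\mathbf1_{U_J},
\]
and take $U=U_I$. If $\abs J=\delta$, then $U_J$ is a $\delta$-strip around
the graph of $Y(\cdot,v)$, for any $v\in J$. Each slice $U_J(u)$ is an
interval of length at most $M\delta$, and
\begin{equation}\label{eq:level}
 \partial_2^{n-1}\phi(u,y)\in J\qquad\text{for }y\in U_J(u).
\end{equation}
Since $U$ is bounded, $L^2(U)\subset L^1(U)$. This settles $q=\infty$, and it
shows that the expansions of $\E g$ and $(\E g)^2$ below converge absolutely
at every point. From now on $2n\le q<\infty$, and $\gamma$ is given by
\eqref{eq:gamma}.

\subsection{Dyadic shells when \texorpdfstring{$n\ge3$}{n is at least 3}}

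The intervals $J=\pm[\delta,2\delta)$, with $\delta=2^{-\ell}c$ and
$\ell\ge1$, partition $I\setminus\{0\}$. By \eqref{eq:level}, we have
$\abs{\partial_2^{n-1}\phi}\ge\delta$ on $U_J$. Lemma~\ref{lem:curve}, with
$k=n-1\ge2$ and $\lambda=\delta$, gives
\[
 \norm{T_uh}_q\lesssim\delta^{1/2-(n+1)/q}\norm h_2,
 \qquad u\in I,\quad h\in L^2(U_J(u)).
\]
By H\"older's inequality, \eqref{eq:slices} holds for $V_1=V_2=U_J$ with
$B\approx\delta^{1-2(n+1)/q}$. Proposition~\ref{prop:strip}, with
$g_1=g_2=g_J$, now yields
\begin{equation}\label{eq:shell}
 \norm{\E g_J}_q\lesssim\delta^\gamma\norm{g_J}_2.
\end{equation}
If $q>\qc$, then $\gamma>0$, and so
$\norm{\E g}_q\le\sum_J\norm{\E g_J}_q\lesssim\norm g_2$.

\subsection{Whitney pairs when \texorpdfstring{$n=2$}{n equals 2}}

Bisect $I$ repeatedly, so that generation $\ell$ consists of intervals of
length $\delta=2^{-\ell}\abs I$. For two intervals of the same generation,
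let $J_1\sim J_2$ mean that they are not adjacent but have distinct, adjacent
parents. Such intervals are at distance at least $\delta$, and each interval
belongs to at most three pairs as first member. The squares $J_1\times J_2$
with $J_1\sim J_2$, taken over all generations, tile $I\times I$ up to a null
set.

Fix $J_1\sim J_2$ and $u_1,u_2\in I$. On the rectangle
$U_{J_1}(u_1)\times U_{J_2}(u_2)$, consider
\[
 \Phi(y_1,y_2)=\bigl(y_1+y_2,\ \phi(u_1,y_1)+\phi(u_2,y_2)\bigr).
\]
By \eqref{eq:level}, the Jacobian
$\det D\Phi=\partial_2\phi(u_2,y_2)-\partial_2\phi(u_1,y_1)$ has constant
sign and modulus at least $\delta$. It is also the derivative of the second
component of $\Phi$ in the direction $(-1,1)$, so $\Phi$ is injective. For
$h_j\in L^2(U_{J_j}(u_j))$, we have
\[
 T_{u_1}h_1(z)\,T_{u_2}h_2(z)
 =\iint e^{iz\cdot\Phi(y_1,y_2)}h_1(y_1)h_2(y_2)\dd y_1\dd y_2.
\]
After the change of variables $\Phi$, Plancherel's theorem bounds the $L^2$
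norm of this product by $2\pi\delta^{-1/2}\norm{h_1}_2\norm{h_2}_2$.
Cauchy--Schwarz bounds its $L^\infty$ norm by
$M\delta\norm{h_1}_2\norm{h_2}_2$. By H\"older's inequality,
\eqref{eq:slices} holds for $V_j=U_{J_j}$ with
\[
 B\approx(\delta^{-1/2})^{4/q}\,\delta^{1-4/q}
 =\delta^{1-6/q}=\delta^{1-2(n+1)/q},
\]
just as for $n\ge3$. Proposition~\ref{prop:strip} therefore gives
\[
 \norm{\E g_{J_1}\,\E g_{J_2}}_{q/2}
 \lesssim\delta^{2\gamma}\norm{g_{J_1}}_2\norm{g_{J_2}}_2.
\]
Within one generation,
$\sum_{J_1\sim J_2}\norm{g_{J_1}}_2\norm{g_{J_2}}_2\le3\norm g_2^2$. Summing
over all generations, we find for $q>\qc$ that
\[
 \norm{\E g}_q^2
 =\Bigl\|\sum_{J_1\sim J_2}\E g_{J_1}\,\E g_{J_2}\Bigr\|_{q/2}
 \lesssim\sum_{\ell\ge0}2^{-2\ell\gamma}\norm g_2^2\lesssim\norm g_2^2.
\]
This completes the proof of Proposition~\ref{prop:levels}.\qed

\begin{remark}
Since \eqref{eq:shell} has no $\delta^{-\varepsilon}$ loss, it also gives the
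endpoint $q=\qc$ when $3\le n\le m$. In that case $2n<\qc<2m+2$, and on
$[2n,2m+2]$ the exponent $\gamma$ is a nonconstant affine function of $1/q$
vanishing at $q=\qc$. Choose $q_\pm$ in this interval with
$1/q_++1/q_-=2/\qc$ and $\gamma(q_\pm)=\pm\varepsilon$, where
$\varepsilon>0$. For shells $J_1,J_2$ of lengths $\delta_1\le\delta_2$,
\[
 \norm{\E g_{J_1}\,\E g_{J_2}}_{\qc/2}
 \le\norm{\E g_{J_1}}_{q_+}\norm{\E g_{J_2}}_{q_-}
 \lesssim(\delta_1/\delta_2)^\varepsilon\norm{g_{J_1}}_2\norm{g_{J_2}}_2.
\]
Summing over all pairs of shells by Schur's test gives
$\norm{\E g}_{\qc}^2\lesssim\norm g_2^2$. We make no claim about the endpoint
for other $m$ and $n$.
\end{remark}

\section{Proof of the main theorem}
\label{sec:main}

\subsection{The extension estimate}

For the phase \eqref{eq:phase},
\[
 \partial_2^{n-1}\phi(\xi)=n!\,(\xi_2-\xi_1^m)+\partial_2^{n-1}R(\xi),
 \qquad \partial_2^n\phi(0)=n!.
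\]
By the implicit function theorem, the zero set of $\partial_2^{n-1}\phi$ near
the origin is the graph of a smooth function $A$ with $A(0)=0$. Since $R$ is
flat,
\[
 A(u)=u^m-\frac1{n!}\,\partial_2^{n-1}R(u,A(u))=u^m+O(\abs u^{m+1}).
\]
Thus $A^{(m)}(0)=m!$, and Proposition~\ref{prop:levels} proves
\eqref{eq:extension}.

\subsection{Duality}\label{sec:duality}

The adjoint of $\E$ is $f\mapsto\widehat f\circ\Gamma_\phi$. If $1\le p<\pc$,
then $p'>\qc$, and \eqref{eq:extension} gives
$\norm{\widehat f\circ\Gamma_\phi}_{L^2(U)}\lesssim\norm f_p$. In the
coordinates $\xi$, the measure $\eta\dd\sigma$ has the bounded continuous
density $(\eta\circ\Gamma_\phi)\sqrt{1+\abs{\nabla\phi}^2}$. Hence
\eqref{eq:restriction} follows.

\subsection{Necessary conditions}

We use the Knapp-type sets of \cite[Section~5.6]{LWW}. Suppose that
$\eta(\Gamma_\phi(0))>0$ and that \eqref{eq:restriction} holds for some
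$p\ge1$. Fix an integer $N\ge m$ and a function $\theta\in C_c^\infty(\R^3)$
equal to $1$ on $[-2,2]^3$. For small $r>0$, define $f_r$ by
\[
 \widehat{f_r}(\zeta)=\theta(r^{-1}\zeta_1,\,r^{-m}\zeta_2,\,r^{-Nn}\zeta_3),
 \qquad\text{so that}\qquad
 \norm{f_r}_p\approx r^{(1+m+Nn)/p'}.
\]
The set $\{\abs{\xi_1}\le r,\ \abs{\xi_2-\xi_1^m}\le r^N\}$ has area
$4r^{N+1}$. On it we have $\abs{\xi_2}\le2r^m$, and flatness gives
$\abs\phi\le2r^{Nn}$ once $r$ is small in terms of $N$. Thus
$\widehat{f_r}\circ\Gamma_\phi=1$ on this set, and \eqref{eq:restriction}
implies $r^{(N+1)/2}\lesssim r^{(1+m+Nn)/p'}$. Letting $r\to0$, we obtain
\[
 p'\ge\frac{2(1+m+Nn)}{N+1}\qquad\text{for every }N\ge m.
\]
The right side equals $2+2mn/(m+1)$ for $N=m$ and tends to $2n$ as
$N\to\infty$. Therefore $p'\ge\qc$, that is, $p\le\pc$.
Theorem~\ref{thm:main} is proved.\qed

\section{Proof of the extension}
\label{sec:general}

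Let $\phi$ be as in Theorem~\ref{thm:general}. By the Leibniz rule,
\[
 \partial_2^{n-1}\phi(\xi)
 =b(\xi)\bigl(\xi_2-\psi(\xi_1)\bigr)+\partial_2^{n-1}R(\xi),
\]
where $b$ is smooth and $b(0)=n!\,a(0)\ne0$. Taylor's theorem gives
$\partial_2^{n-1}R(\xi)=O(\abs\xi^{m+1})$. Hence
$\partial_2^n\phi(0)=b(0)\ne0$, and the zero set of $\partial_2^{n-1}\phi$
near the origin is the graph of a smooth function $A$ with
$A(u)=\psi(u)+O(\abs u^{m+1})$. In particular $A^{(m)}(0)=m!\,c_0\ne0$, so
\eqref{eq:hypothesis} holds. Proposition~\ref{prop:levels} and the argument
of Section~\ref{sec:duality} now prove Theorem~\ref{thm:general}.\qed

\end{document}
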